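\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On The Continuity of Straightening at Siegel Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on the closure of a hyperbolic component, straightening of polynomial-like maps of any degree is continuous at every map with no invariant line field on its Julia set, unless two critical orbits share a parabolic basin. The new case is that of a Siegel disk capturing a critical orbit. No arithmetic condition is imposed on its rotation number.
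\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{polynomial-like map} is a proper holomorphic map $f:U\to V$ of degree $d\geq2$ between topological disks with $U\Subset V$. Douady and Hubbard \cite{DH} showed that it is \emph{hybrid equivalent} to a polynomial: there is a quasiconformal conjugacy whose dilatation vanishes on the filled Julia set $K(f)$. If $K(f)$ is connected, the polynomial is unique up to affine conjugacy. Its class $\chi(f)$ is the \emph{straightening} of $f$.

The map $\chi$ is continuous for $d=2$, but not for $d\geq3$ \cite{DH}. Inou \cite{In} proved that discontinuity is typical for renormalizations with several interacting critical points. The known examples all come from parabolic implosion. Let us call $f$ \emph{multicritical parabolic} if some cycle of parabolic Fatou components attracts two critical points with distinct grand orbits. Drach and Dudko \cite[\S2.4, (iv)]{DD} ask whether $\chi$ is continuous away from such maps.

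If $f_n\to f$, then hybrid conjugacies between $f_n$ and $\chi(f_n)$ accumulate on a quasiconformal conjugacy $\phi$. The problem is that $\phi$ may have dilatation on $K(f)$ (compare \cite[Lemma 9.5]{IK}). Outside the parabolic basins, this can happen in two places.

The first is the Julia set, where the dilatation would give an invariant line field. Gao and Peng \cite[Corollary 1.2]{GP} exclude line fields on boundaries of bounded hyperbolic components in the absence of irrationally indifferent cycles. A proof for all polynomials has been announced by Ye, Chen and Zhao \cite{YCZ}. We keep the absence of line fields as a hypothesis, which their result would remove.

The second is a Siegel disk, on which theorems about the Julia set have no bearing. The disk need not persist, as $K(f_n)$ may have empty interior. Moreover, if it captures a critical orbit away from its center, then it supports non-trivial deformations of $f$. Our main result rules out this source of discontinuity on closures of hyperbolic components.

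Throughout, $f_n\to f$ means that, after shrinking domains, all the maps have the same range $V$ and converge uniformly near $\overline U$. This holds for convergent parameters in an analytic family.

\begin{theorem}[Continuity of Straightening]\label{thm1}
Let $f_n\to f$ be polynomial-like maps of degree $d$ with connected filled Julia sets. Suppose that $f$ is not multicritical parabolic and has no invariant line field on its Julia set. If every Siegel cycle of $f$ is a limit of non-repelling cycles of $f_n$, then $\chi(f_n)\to\chi(f)$.

In particular, let $\mathcal H$ be a bounded hyperbolic component of polynomials of degree $d$. In any analytic family of polynomial-like maps, the restriction of $\chi$ to the closure of $\chi^{-1}(\mathcal H)$ is continuous at every such $f$.
\end{theorem}

This follows from a rigidity statement that also holds for rational maps.

\begin{theorem}[Limits of Conjugacies on a Siegel Disk]\label{thm2}
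Let $f_n\to f$ be rational or polynomial-like maps of degree $d\geq2$. Let $\phi_n$ be uniformly quasiconformal conjugacies from $f_n$ to holomorphic maps, converging to a quasiconformal map $\phi$. Let $\Delta$ be a periodic Siegel disk of $f$, and let $\alpha_n$ be the periodic point of $f_n$ that continues its center. Denote the multipliers of $\alpha_n$ and $\phi_n(\alpha_n)$ by $\lambda_n$ and $\tilde\lambda_n$.
\begin{enumerate}
\item[(a)] Suppose that $|\lambda_n|\leq1$, and that $\phi_n$ is conformal on the Fatou component containing $\alpha_n$ whenever there is one. Then $\phi$ is conformal on $\Delta$.
\item[(b)] Suppose that $|\lambda_n|>1$, and that
\begin{equation}\label{ratio}
\frac{\log(\tilde\lambda_n/\lambda_n)}{\log|\lambda_n|}\longrightarrow b .
\end{equation}
Then, in a linearizing coordinate $z$ on $\Delta$, the Beltrami coefficient of $\phi$ equals either $0$ or $\frac{b}{2+b}\frac{z}{\bar z}$ at almost every point.
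\end{enumerate}
\end{theorem}

We do not answer the question of \cite{DD} on the whole connectedness locus. Apart from line fields, what remains is the case of a Siegel cycle that becomes repelling. By part (b), it would suffice to prove that $b=0$ for hybrid conjugacies, and we have not proved this.

The paper is arranged as follows. Section~\ref{resonant} studies an iterate $f^q$ that is close to the identity near a fixed point. We bound the growth of its displacement in terms of the number of critical values. As a result, outside boundedly many thin annuli, the displacement in a logarithmic coordinate is nearly constant or nearly exponential. Where it is exponential, every invariant Beltrami differential has small mean.

Section~\ref{normal} shows that where the displacement is constant, one can improve the coordinate and proceed to the next resonance. The errors are summable. Hence a perturbed Siegel disk splits into an inner disk, on which the map is linearizable, and an outer annulus, on which invariant Beltrami differentials cancel. Section~\ref{proofs} deduces the two theorems.

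Several ingredients are classical. Lemma~\ref{growth} combines a Wiman--Valiron rescaling \cite{Ha} with a finite-time version of Fatou's theorem that each cycle of petals attracts a critical point. Section~\ref{normal} is a normal form scheme of Brjuno type, and uses the averaging of iterates found in \cite{He}. The comparison of resonant iterates with vector fields is in the spirit of \cite{BC}. Multicritical maps near irrational rotations are also studied in the recent proofs of the optimality of the Brjuno condition \cite{DLZ,BO}, which we do not use.

\section{Resonant Iterates}\label{resonant}

A \emph{map of type $D$} is a proper holomorphic map $f:U\to V$ between open sets $U\subset V\subset\widehat\C$ that has at most $D$ critical values, and no iterate of which is the identity on an open set. The $k$-th iterate of a rational or polynomial-like map of degree $d$ has type $k(2d-2)$.

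In Sections~\ref{resonant} and~\ref{normal}, $f$ has type $D$ and $\alpha$ is a fixed point with multiplier $\lambda=e^\omega$. We fix an $f$-invariant Beltrami differential $\mu$ with $\|\mu\|_\infty\leq1$. Implied constants depend only on $D$. The integer $N$ is always large in terms of $D$, and
$$\sigma=N^{-1/2}.$$

Put $H_s=\{\zeta\in\C/2\pi i\Z:\re\zeta<s\}$. A \emph{chart of height $s$} is a univalent map $\Psi:H_s\to U$, tending to $\alpha$ at $-\infty$, such that $\Psi^{-1}\circ f\circ\Psi$ agrees near $-\infty$ with
$$\hat f(\zeta)=\zeta+\omega+E(\zeta),$$
where $E$ is holomorphic on $H_s$ and vanishes at $-\infty$. By the identity theorem, $f\circ\Psi=\Psi\circ\hat f$ on every $H_t$ that $\hat f$ maps into $H_s$. Let $\mu_\Psi$ be the coefficient of $\Psi^*\mu$, and set
$$I_\Psi(x,y)=\int_{x<\re\zeta<\min(y,s)}\mu_\Psi\,dA .$$

For $2\leq N'\leq\infty$, let $\Omega(N')=\inf_{1\leq m<N'}|\lambda^m-1|$. A chart of height $s$ is \emph{$N$-normal} if
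\begin{equation}\label{def_normal}
|E(\zeta)|\leq e^{N(\re\zeta-s)}\ \text{ on }H_s,\qquad \Omega(N)\geq N^{-10},\qquad|\re\omega|\leq N^{-2}.
\end{equation}
Then $|E|\leq e^{-\sqrt N}$ on $H_{s-\sigma}$, and $|E'|\leq\sqrt Ne^{-\sqrt N}$ on $H_{s-2\sigma}$.

For the rest of this section we fix an $N$-normal chart and assume that it is \emph{resonant}, meaning that $\Omega(2N)<(2N)^{-10}$. There are then integers $p$ and $q$, with $N\leq q<2N$, such that
$$a:=q\omega-2\pi ip\quad\text{satisfies}\quad|a|\leq2(2N)^{-10}.$$
They are coprime, since a common factor would contradict $\Omega(N)\geq N^{-10}$. On $H_{s-2\sigma}$ we have
\begin{equation}\label{rot}
\hat f^{\,j}(\zeta)=\zeta+2\pi ijp/q+O(jN^{-11}),\qquad0\leq j\leq q.
\end{equation}
We write
$$F=\hat f^{\,q}=\id+X,\qquad X=a+\sum_{j<q}E\circ\hat f^{\,j}.$$
Thus $|X|\leq2N^{-10}$ on $H_{s-2\sigma}$, and $X\not\equiv0$. Let $M(t)$ be the maximum of $|X|$ on the circle $\re\zeta=t$. The function $\log M$ is convex and non-decreasing. By its \emph{slope} we mean its right derivative.

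\begin{lemma}[Bounded Growth]\label{growth}
There is a constant $C_1=C_1(D)$ such that the slope of $\log M$ is at most $C_1q$ on $(-\infty,s-3\sigma]$.
\end{lemma}

\begin{proof}
Otherwise, for every $k$ there is an example with $N\geq k$ and a point $t_0\leq s-3\sigma$ at which the slope $\nu_0$ is at least $kq$. All limits below are taken as $k\to\infty$. We shall find $D+1$ approximate petals, each requiring its own critical value.

Set $L=k^{1/4}$. Define $t_{i+1}=t_i+2L/\nu_i$, where $\nu_i$ is the slope at $t_i$, and continue as long as $\nu_{i+1}>(1+L^{-2})\nu_i$. The total advance is at most $2L(1+L^2)/\nu_0\leq4/q\leq\sigma/2$. The slope is bounded on $(-\infty,s-5\sigma/2]$, so the process stops. This gives an interval of length $2L/\nu$, with $\nu\geq kq$, on which the slope lies between $\nu$ and $(1+L^{-2})\nu$.

Choose $\zeta_0$ such that $\re\zeta_0$ is the midpoint of this interval and $|X(\zeta_0)|=M(\re\zeta_0)$. The function $Y(w)=X(\zeta_0+w/\nu)/X(\zeta_0)$ satisfies
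$$Y(0)=1,\qquad|Y(w)e^{-w}|\leq e^{1/L}\quad\text{for }|\re w|\leq L.$$
By Montel's theorem and the maximum principle, $Y(w)\to e^w$ locally uniformly. Put $\epsilon=\nu X(\zeta_0)\neq0$. Since $\epsilon Y'(0)=X'(\zeta_0)=O(N^{-9})$, we have $\epsilon\to0$. In the coordinate $w$, the map $F$ is $w\mapsto w+\epsilon Y(w)$.

Take an imaginary number $w_0$ with $|w_0|\leq\pi$ and $\epsilon e^{w_0}=-|\epsilon|$. For $0\leq j\leq D$, define
$$\Phi_j(u)=\Psi\Bigl(\zeta_0+\frac{w_0+2\pi ij-\log u}{\nu}\Bigr).$$
On any fixed compact subset of $\{\re u>0\}$, and for large $k$, these maps are univalent and have disjoint images. In each coordinate $u$, the map $f^q$ takes the form
$$u\longmapsto u+|\epsilon|(1+o(1)),$$
locally uniformly. Let $T=\lfloor9/|\epsilon|\rfloor$. For $0\leq l\leq T$, the $l$-th iterate of this map is $u+l|\epsilon|+o(1)$.

Let $B=\{|u-10|<8\}$. We claim that $\Phi_j(B)$ contains a critical value of $f^{qT}$ for large $k$. If it does not, there is a univalent inverse branch $G$ of $f^{qT}$ on $\Phi_j(B)$ such that
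$$G\circ\Phi_j(u)=\Phi_j(u-9+o(1))\quad\text{near }u=10.$$
Recall the Kraus--Nehari inequality \cite[Chapter II]{Le}: a univalent meromorphic function on a disk of radius $R$ has Schwarzian derivative of modulus at most $6/R^2$ at the center. The map $w\mapsto\Psi(\zeta_0+w/\nu)$ is univalent on a disk of radius $\sigma\nu\to\infty$, so its Schwarzian tends to $0$ locally uniformly. Hence the Schwarzian of $\Phi_j$ tends to that of $\log u$, which is $1/(2u^2)$. The Schwarzian of $G\circ\Phi_j$ at $10$ therefore tends to $1/2$. This contradicts the bound $6/64$ and proves the claim.

Thus for each $j$ there are a critical value $v_j$ of $f$ and a time $n_j<qT$ with $f^{n_j}(v_j)\in\Phi_j(B)$. Two of the $v_j$ coincide. So for some $j\neq j'$, an iterate $f^{lq+r}$ with $0\leq l<T$ and $0\leq r<q$ maps a point of $\Phi_j(B)$ into $\Phi_{j'}(B)$.

After $lq$ steps, this point lies in the image under $\Phi_j$ of a fixed compact subset of $\{\re u>0\}$. That image is disjoint from $\Phi_{j'}(B)$, so $r\neq0$. In the chart, both sets lie within $O(1/\nu)=o(1/q)$ of $\zeta_0$. But by \eqref{rot}, the map $\hat f^{\,r}$ moves every point by at least $\pi/q$. This is a contradiction.
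\end{proof}

\begin{lemma}[Dominant Term]\label{dominant}
There are an integer $J=J(D)$, constants $c_j$ with $c_0=a$, and a partition of $(-\infty,s-4\sigma)$ into consecutive, possibly empty, intervals $S_0,\dots,S_J$, such that
$$X(\zeta)=c_je^{jq\zeta}\bigl(1+O(N^{-9})\bigr)\quad\text{whenever }[\re\zeta-\sigma,\re\zeta+\sigma]\subset \overline{S_j}.$$
The interval $S_0$ is empty if $a=0$, and is unbounded below otherwise.
\end{lemma}

\begin{proof}
Let $t=\re\zeta<s-4\sigma$. Lemma~\ref{growth} gives $M(t+2/q)\leq e^{2C_1}M(t)$. By Cauchy's estimate, $|X'|=O(qM(t))$ on $H_{t+1/q}$. Since $F$ commutes with $\hat f$,
$$X(\hat f(\zeta))-X(\zeta)=E(\zeta+X(\zeta))-E(\zeta).$$
Combining this with the bound on $E'$ and with \eqref{rot} for $j=1$, we obtain
$$|X(\zeta+2\pi ip/q)-X(\zeta)|=O(N^{-10}M(t)).$$
As $p$ and $q$ are coprime, the average of $X$ over the translations by $2\pi i\Z/q$ is a series $X^*=\sum_{j\geq0}c_je^{jq\zeta}$ satisfying
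\begin{equation}\label{avg}
c_0=a,\qquad|X(\zeta)-X^*(\zeta)|=O(N^{-9}M(t)).
\end{equation}

Cauchy's estimate on the circle $\re\zeta=t+1/q$ gives $|c_j|e^{jqt}\leq e^{C_1-j}M(t)$. So the terms beyond some bounded index sum to at most $M(t)/4$. By \eqref{avg}, the largest term is then at least a fixed multiple of $M(t)$. Consequently its index is at most some $J=J(D)$.

Let $S_j$ be the set of $t$ for which $j$ is the largest index of a maximal term. These sets are consecutive intervals, and the assertion about $S_0$ is clear. Suppose that $[t-\sigma,t+\sigma]\subset\overline{S_j}$. Comparing terms at $t\pm\sigma$ shows that at $t$, the $l$-th term is at most $e^{-|l-j|q\sigma}$ times the $j$-th. Since $q\sigma\geq\sqrt N$, the lemma follows from \eqref{avg}.
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
If $j\geq1$ and $(x,y)$ is a bounded subinterval of $S_j$, then
$$|I_\Psi(x,y)|=O\bigl(\sigma(1+y-x)\bigr).$$
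\end{lemma}

\begin{proof}
We may assume that $y-x>6\sigma$. Choose a smooth function $\beta$ of $\re\zeta$, with values in $[0,1]$ and derivative $O(1/\sigma)$, that is supported in $[x+2\sigma,y-2\sigma]$ and equals $1$ on $[x+3\sigma,y-3\sigma]$. Put
$$m=jq,\qquad X_0=c_je^{m\zeta},\qquad h=\frac{\beta}{mX_0}.$$
The map $F$ is univalent on $H_{s-3\sigma}$, its image contains the support of $h$, and it preserves $\Psi^*\mu$. A change of variables gives
\begin{equation}\label{cobound}
\int\mu_\Psi\cdot\bigl((h\circ F)(F')^2-h\bigr)\,dA=0 .
\end{equation}

On the $\sigma/2$-neighborhood of the support of $\beta$, Lemma~\ref{dominant} and Cauchy's estimate give
$$X=X_0(1+O(N^{-9})),\qquad X'=mX_0(1+O(N^{-9})),\qquad mX_0=O(N^{-9}).$$
Therefore $e^{-mX}(1+X')^2=1+mX_0(1+O(N^{-9}))$. Since $X_0\circ F=X_0e^{mX}$, we find
$$(h\circ F)(F')^2-h=(\beta\circ F)(1+O(N^{-9}))+\frac{\beta\circ F-\beta}{mX_0}=\beta+O(\sigma).$$
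The last step uses $|\beta\circ F-\beta|=O(|X|/\sigma)$ and $1/(m\sigma)\leq\sigma$. The left-hand side vanishes outside $\{x<\re\zeta<y\}$. So \eqref{cobound} yields $\int\mu_\Psi\beta\,dA=O(\sigma(y-x))$, and removing the cutoff costs $O(\sigma)$.
\end{proof}

\section{Normal Forms}\label{normal}

An \emph{$\epsilon$-change} of a chart $\Psi$ of height $s$ is a chart $\Psi\circ\Theta$ of height $s'\leq s$, where $|\Theta-\id|\leq\epsilon$ and $|\Theta'-1|\leq\epsilon$. For small $\epsilon$, a change of variables gives
\begin{equation}\label{change}
|I_{\Psi\circ\Theta}(x,y)-I_\Psi(x,\min(y,s'))|=O\bigl(\epsilon(1+y-x)\bigr).
\end{equation}
Indeed, $\overline{\Theta'}/\Theta'$ and $|\Theta'|^2$ are both $1+O(\epsilon)$, and $\Theta$ moves the two boundary circles by at most $\epsilon$.

\begin{lemma}\label{remove}
Let $2\leq N'\leq\infty$ satisfy $\Omega(N')>0$. Suppose that $|\re\omega|\leq N^{-2}$, and that $|E|\leq N^{-6}\Omega(N')$ in a chart of height $s$. Then this chart has an $N^{-4}$-change of height $s'=s-4\sigma$ whose error term satisfies
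$$|\tilde E(\zeta)|\leq e^{N'(\re\zeta-s')}.$$
For $N'=\infty$, this means that $\tilde E=0$.
\end{lemma}

\begin{proof}
Consider the Banach algebra of series $\eta=\sum_{m\geq1}\eta_me^{m\zeta}$ with norm $\|\eta\|=\sum|\eta_m|e^{m(s-2\sigma)}$. The coefficients of $E$ satisfy $|E_m|\leq e^{-ms}\sup|E|$. Hence, on the ball $\|\eta\|\leq\sigma$, the map
$$\eta\longmapsto E\circ(\id+\eta)=\sum_mE_me^{m\zeta}e^{m\eta}$$
is bounded by $\sigma^{-1}\sup|E|$ and has Lipschitz constant at most $\sigma^{-2}\sup|E|$. The operator
$$\mathcal L\eta=\sum_{m<N'}\frac{\eta_m}{\lambda^m-1}e^{m\zeta}$$
has norm at most $1/\Omega(N')$. So $\eta\mapsto\mathcal L(E\circ(\id+\eta))$ is a contraction of the ball, and its fixed point satisfies $\|\eta\|\leq N^{-5}$.

For $\Theta=\id+\eta$, the fixed point equation says that near $-\infty$,
$$\hat f(\Theta(\zeta))-\Theta(\zeta+\omega)$$
contains no term $e^{m\zeta}$ with $m<N'$. On $H_{s-3\sigma}$ we have $|\eta'|\leq N^{-4}$. Thus $\Theta$ is univalent there, and its image contains $H_{s-7\sigma/2}$. It follows that $\tilde E=\Theta^{-1}\circ\hat f\circ\Theta-\id-\omega$ is defined and bounded by $1$ on $H_{s'}$. It vanishes to order $N'$ in $e^\zeta$, so the Schwarz lemma gives the stated bound.
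\end{proof}

\begin{lemma}[Passing a Resonance]\label{pass}
Suppose that an $N$-normal chart is resonant with $a\neq0$, and put $t_0=\sup S_0$. Then it has an $O(N^{-4})$-change of height $t_0-8\sigma$ that is $N'$-normal for some $N'\geq2N$.
\end{lemma}

\begin{proof}
Put $\delta=|a|$ and $T=\lceil1/(N\delta)\rceil$, so that $T\delta\leq2/N$ and $1/(qT)\leq\delta$. By Lemma~\ref{dominant}, $X=a(1+O(N^{-9}))$ on $H_{t_0-\sigma}$. The first $T$ iterates of $F$ therefore map $H_{t_0-2\sigma}$ into $H_{t_0-\sigma}$.

On $H_{t_0-2\sigma}$, define $e_n=\sum_{j<n}E\circ\hat f^{\,j}$ for $0\leq n\leq qT$. For $l\leq T$,
$$e_{lq}=\sum_{j<l}(X\circ F^j-a)=O(T\delta N^{-9})=O(N^{-10}).$$
The remaining terms of $e_n$ contribute at most $qe^{-\sqrt N}$, so $e_n=O(N^{-10})$ for all $n\leq qT$. Since $e_n\circ\hat f=e_{n+1}-E$, the map
$$h=\id+\frac1{qT}\sum_{n<qT}e_n\quad\text{satisfies}\quad h\circ\hat f=h+\omega+\frac{e_{qT}}{qT}.$$
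Hence $h^{-1}$ gives an $O(N^{-9})$-change of height $t_0-4\sigma$ whose error term is $O(N^{-10}\delta)$.

Let $N'=\lfloor\delta^{-1/2}\rfloor\geq2N$ and $1\leq m<N'$. We have $m\omega=2\pi imp/q+ma/q$, with $|ma/q|\leq\delta^{1/2}/q$. Thus $|\lambda^m-1|\geq1/q$ if $q$ does not divide $m$, and $|\lambda^m-1|\geq\delta/2$ if it does. So $\Omega(N')\geq\delta/2$, and Lemma~\ref{remove} applies. The resulting chart is $N'$-normal, because $\delta/2\geq(N')^{-10}$ and $|\re\omega|\leq\delta\leq(N')^{-2}$.
\end{proof}

A chart is \emph{linear} if $E=0$. We also allow the empty linear chart, of height $-\infty$.

\begin{proposition}\label{split}
For every $N$-normal chart $\Psi$, there is a linear chart $\Psi_*$, of no greater height, such that for all $x<y$,
$$|I_\Psi(x,y)-I_{\Psi_*}(x,y)|=O\bigl(N^{-1/2}(1+y-x)\bigr).$$
\end{proposition}

\begin{proof}
Given an $N$-normal chart of height $s$, we construct a successor. Recall that $|E|\leq e^{-\sqrt N}$ on $H_{s-\sigma}$. There are three cases.
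\begin{enumerate}
\item If $|\re\omega|>(2N)^{-2}$, then $\Omega(\infty)\geq|\re\omega|/2$. Lemma~\ref{remove}, applied on $H_{s-\sigma}$ with $N'=\infty$, gives a linear chart of height $s-5\sigma$. We stop.
\item If $|\re\omega|\leq(2N)^{-2}$ and the chart is not resonant, the same lemma with $N'=2N$ gives a $2N$-normal chart of height $s-5\sigma$.
\item Otherwise the chart is resonant. If $a\neq0$, we apply Lemma~\ref{pass}. If $a=0$, we stop with the empty chart.
\end{enumerate}
In each case $I(x,y)$ changes by $O(\sigma(1+y-x))$. Indeed, the discarded heights consist of a set of length $O(\sigma)$ and, in the third case, the intervals $S_1,\dots,S_J$. Lemma~\ref{cancel} applies to these intervals, and \eqref{change} applies to the retained heights.

This produces $N_k$-normal charts $\Psi_k$ with decreasing heights $s_k$, where $N_k\geq2^kN$. The errors sum to $O(N^{-1/2}(1+y-x))$, which proves the proposition if the construction stops. If $s_k\to-\infty$, then $I_{\Psi_k}(x,y)=0$ for large $k$, and we take the empty chart.

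Finally, suppose that $s_k\to s_*>-\infty$. Since $\sum N_k^{-4}<\infty$, the compositions of the coordinate changes converge uniformly on $H_{s_*}$. So $\Psi_k$ converges to a chart $\Psi_*$ of height $s_*$, which is linear by \eqref{def_normal}. It is an $O(N_k^{-4})$-change of $\Psi_k$, so $I_{\Psi_k}(x,y)\to I_{\Psi_*}(x,y)$ by \eqref{change}.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{proofs}

We begin with an infinitesimal form of Theorem~\ref{thm2}. At a repelling fixed point of multiplier $e^\omega$, the logarithm of a Koenigs coordinate turns an invariant Beltrami coefficient into a function on the torus $\C/(2\pi i\Z+\omega\Z)$. We call its average the \emph{torus mean}.

\begin{proposition}\label{weak}
Let $\psi:\D\to\Delta$ be a conformal conjugacy from the irrational rotation $z\mapsto e^{2\pi i\theta}z$ to a map $f$. Let $f_n$ be maps of type $D$ converging to $f$ locally uniformly on $\Delta$, with fixed points $\alpha_n\to\psi(0)$ of multipliers $\lambda_n$. Let $\mu_n$ be uniformly bounded $f_n$-invariant Beltrami differentials converging weakly to $\mu$ on $\Delta$. Assume one of the following.
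\begin{enumerate}
\item[(a)] $|\lambda_n|\leq1$, and $\mu_n$ vanishes on every linearization disk around $\alpha_n$. In this case, put $\kappa=0$.
\item[(b)] $|\lambda_n|>1$, and the torus means of $\mu_n$ converge to $\kappa$.
\end{enumerate}
Then there is $s_*\in[-\infty,0]$ such that, in the coordinate $\zeta=\log\psi^{-1}$, the coefficient of $\mu$ equals $\kappa$ for $\re\zeta<s_*$ and $0$ for $\re\zeta>s_*$.
\end{proposition}

\begin{proof}
We may assume that $\|\mu_n\|_\infty\leq1$. The limit $\mu$ is invariant under an irrational rotation, so its coefficient is a function $m(\re\zeta)$.

Put $\Psi_n(\zeta)=\psi(e^\zeta+\psi^{-1}(\alpha_n))$. For fixed $s<0$ and large $n$, this is a chart of height $s$ for $f_n$, and its error term tends to $0$ uniformly. Let $N$ be a large denominator of a continued fraction convergent of $\theta$. Then $|e^{2\pi ij\theta}-1|\geq2/N$ for $1\leq j<N$. For large $n$, Lemma~\ref{remove} with $N'=N$ therefore turns $\Psi_n$ into an $N$-normal chart.

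Now let $N\to\infty$ and $s\to0$ sufficiently slowly with $n$. By \eqref{change} and Proposition~\ref{split}, there are linear charts $\Psi_{*,n}$ for $f_n$ such that, for all $x<y<0$,
$$2\pi\int_x^ym(t)\,dt=\lim_nI_{\Psi_n}(x,y)=\lim_nI_{\Psi_{*,n}}(x,y).$$
Here the integrals $I$ are formed with $\mu_n$. Along a subsequence, the heights $s_{*,n}$ of $\Psi_{*,n}$ converge to some $s_*\in[-\infty,0]$.

In case (a), $\mu_n$ vanishes on the image of $\Psi_{*,n}$, so $m=0$. In case (b), the coefficient of $\mu_n$ in this chart is invariant under translation by $\omega_n=\log\lambda_n$. Its average over the circle $\re\zeta=t$ is thus periodic in $t<s_{*,n}$, with period $\re\omega_n\to0$. The average of this function over a period is the torus mean. Hence the last limit equals $2\pi\kappa$ times the length of $(x,y)\cap(-\infty,s_*)$. This determines $m$.
\end{proof}

Weak convergence of Beltrami coefficients does not determine the dilatation of a limit map. We therefore apply Proposition~\ref{weak} at every point of a holomorphic family of deformations.

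\begin{proof}[Proof of Theorem~\ref{thm2}]
Passing to an iterate, we may assume that $\Delta$ is fixed and that all $f_n$ have a common type $D$. Choose coordinates so that $\infty\notin\overline\Delta$. Let $\mu_n$ be the Beltrami coefficient of $\phi_n$, extended by zero outside $V$. We have $\|\mu_n\|_\infty\leq c$ for some $0<c<1$.

For $|t|<1/c$, let $\phi_{n,t}$ be the quasiconformal homeomorphism with coefficient $t\mu_n$ that fixes $0$, $1$ and $\infty$. After extraction, these converge locally uniformly to a holomorphic motion $\phi_t$ of the sphere. The Beltrami coefficient $m_t$ of such a motion depends holomorphically on $t$ \cite{BR}. We have $m_0=0$, and on $\Delta$ the coefficient of $\phi$ is $m_1$.

The maps $f_{n,t}=\phi_{n,t}\circ f_n\circ\phi_{n,t}^{-1}$ have type $D$. They converge to $f_t=\phi_t\circ f\circ\phi_t^{-1}$, which acts on $\Delta_t=\phi_t(\Delta)$ as a rotation by an angle independent of $t$. Their fixed points $\phi_{n,t}(\alpha_n)$ are repelling exactly when $\alpha_n$ is.

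The velocity fields $v_{n,t}=\dot\phi_{n,t}\circ\phi_{n,t}^{-1}$ converge locally uniformly to $v_t=\dot\phi_t\circ\phi_t^{-1}$. The chain rule for dilatations gives
\begin{equation}\label{velocity}
(\bar\partial v_t)\circ\phi_t=\frac{\dot m_t}{1-|m_t|^2}\cdot\frac{\partial\phi_t}{\overline{\partial\phi_t}},
\end{equation}
and similarly for $v_{n,t}$, with $t\mu_n$ in place of $m_t$. For fixed $t$, the differentials $\bar\partial v_{n,t}$ are therefore uniformly bounded and $f_{n,t}$-invariant. They vanish on the image of $\{\mu_n=0\}$, and they converge weakly to $\bar\partial v_t$.

In case (a), Proposition~\ref{weak} gives $\bar\partial v_t=0$ on $\Delta_t$ for every $t$. By \eqref{velocity}, $\dot m_t=0$ on $\Delta$. Thus $m_1=0$ on $\Delta$, as required.

In case (b), let $e^{\omega_{n,t}}$ be the multiplier of $\phi_{n,t}(\alpha_n)$, with $\omega_{n,t}$ holomorphic in $t$. The functions
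$$\tau_n(t)=1+\frac{\omega_{n,t}-\omega_{n,0}}{\re\omega_{n,0}}$$
have positive real part. After extraction, they converge to a holomorphic function $\tau$ with $\re\tau>0$, $\tau(0)=1$ and $\tau(1)=1+b$.

In logarithmic Koenigs coordinates, the velocity of the deformation is $2\pi i$-periodic, and it increases by $\dot\omega_{n,t}$ under translation by $\omega_{n,t}$. So it differs from $\dot\omega_{n,t}\re\zeta/\re\omega_{n,t}$ by a doubly periodic function. The torus mean of $\bar\partial v_{n,t}$ is therefore
$$\frac{\dot\omega_{n,t}}{2\re\omega_{n,t}}\longrightarrow\frac{\dot\tau}{2\re\tau}.$$

In logarithmic linearizing coordinates on $\Delta$ and $\Delta_t$, the map $\phi_t$ commutes with all imaginary translations. Hence it has the form $\zeta+A_t(\re\zeta)$. Set $g_t=1+A_t'$. In these coordinates $m_t=(g_t-1)/(g_t+1)$, and the right-hand side of \eqref{velocity} equals $\dot g_t/(2\re g_t)$. For almost every $\zeta$, the function $t\mapsto g_t(\zeta)$ is holomorphic, with $g_0=1$.

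By Proposition~\ref{weak} and Fubini's theorem, for almost every $\zeta$ we have
$$\dot g_t\cdot\bigl(\dot g_t\re\tau-\dot\tau\re g_t\bigr)=0\quad\text{for almost every }t.$$
Both factors are real-analytic in $t$, so one of them vanishes identically. If the first does, then $g_1=1$. If the second does, then $g_t$ and $\tau(t)$ solve the same real-linear differential equation on $[0,1]$ with the same initial value, and $g_1=1+b$. So $m_1$ equals $0$ or $b/(2+b)$ almost everywhere in the coordinate $\zeta$. Returning to $z=e^\zeta$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use the compactness statement of \cite[Chapter II, \S7]{DH}. After shrinking $V$, there are uniformly quasiconformal hybrid conjugacies $\phi_n$, defined on $V$, from $f_n$ to monic centered polynomials $P_n$. Every subsequence has a further subsequence along which $P_n\to P$ and $\phi_n\to\phi$, where $\phi$ is a quasiconformal conjugacy from $f$ to $P$. It suffices to show that each such $P$ represents $\chi(f)$.

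The Beltrami coefficient of $\phi$ is $f$-invariant, so it vanishes on the Julia set by hypothesis. It vanishes on attracting basins, because their compact subsets lie in the interior of $K(f_n)$ for large $n$. It vanishes on Siegel disks by Theorem~\ref{thm2}(a), and hence on their preimages. By Sullivan's classification of Fatou components, the rest of $K(f)$ consists of parabolic basins.

Let $h$ be a hybrid conjugacy from $f$ to a polynomial $Q$. Let $\nu$ be the Beltrami coefficient of $\phi\circ h^{-1}$ on $K(Q)$, extended by zero. It is $Q$-invariant and supported in parabolic basins. The polynomial $Q_\nu$ obtained by integrating $\nu$ is hybrid equivalent to $P$, and so is affinely conjugate to $P$.

By \cite[\S6]{MS}, each cycle of parabolic components contributes one factor to the Teichm\"uller space of $Q$. This factor is the Teichm\"uller space of the quotient cylinder, punctured at the critical grand orbits. As $f$ is not multicritical parabolic, each of these surfaces is a thrice punctured sphere, and each factor is a point. So $\nu$ is a trivial deformation, and $Q_\nu$ is affinely conjugate to $Q$. This proves the first statement.

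For the second, let $f_n\to f$ in the closure of $\chi^{-1}(\mathcal H)$. We must show that the continuation $\alpha_n$ of a Siegel point $\alpha$, of period $k$ and rotation number $\theta$, is non-repelling for large $n$. Suppose that it is repelling along a subsequence. This is an open condition, so we may perturb $f_n$ and assume that $P_n\in\mathcal H$. After extraction, the repelling points $\phi_n(\alpha_n)$ converge to the Siegel point $\phi(\alpha)$ of $P$. Their multipliers $\tilde\lambda_n$ tend to $e^{2\pi i\theta}$.

The landing pattern of rational external rays is constant on $\mathcal H$. Points of period $k$ therefore have only finitely many combinatorial rotation numbers, and we may assume that all $\phi_n(\alpha_n)$ have the same one, $p/q$. By the Yoccoz inequality \cite{Hu}, some logarithm of $\tilde\lambda_n$ lies in the closed disk of radius $k\log d/q$ that is tangent from the right to the imaginary axis at $2\pi ip/q$. This disk meets the axis only at that point. In the limit we get $\theta\equiv p/q\pmod1$, contradicting the irrationality of $\theta$.
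\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of Theorem~\ref{thm1} also gives $\chi(f_n)\to\chi(f)$ when some Siegel cycles become repelling, provided that the ratio \eqref{ratio} tends to $0$ for each of them. For these cycles one uses Theorem~\ref{thm2}(b).

\item The bound on the number of critical values enters Theorem~\ref{thm2} only through Lemma~\ref{growth}. Nothing is assumed about the boundary of $\Delta$, or about the critical orbits accumulating on it.
\end{enumerate}
\end{remark}

\begin{thebibliography}{YCZ26}

\bibitem[BR86]{BR} L.~Bers and H.~L. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986), 259--286.

\bibitem[BO26]{BO} \emph{Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.

\bibitem[BC12]{BC} X.~Buff and A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012), 673--746.

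\bibitem[DH85]{DH} A.~Douady and J.~H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem[DD26]{DD} K.~Drach and D.~Dudko, \emph{Near-degenerate regime in transcendental dynamics}, arXiv:2612.32622.

\bibitem[DLZ26]{DLZ} D.~Dudko, Y.~Luo and R.~Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem[GP26]{GP} N.~Gao and W.~Peng, \emph{Local connectivity and rigidity of complex polynomials}, arXiv:2612.49748.

\bibitem[Ha74]{Ha} W.~K. Hayman, \emph{The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. 17 (1974), 317--358.

\bibitem[He79]{He} M.~R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem[Hu93]{Hu} J.~H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C.~Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

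\bibitem[In09]{In} H.~Inou, \emph{Combinatorics and topology of straightening maps II: Discontinuity}, arXiv:0903.4289.

\bibitem[IK12]{IK} H.~Inou and J.~Kiwi, \emph{Combinatorics and topology of straightening maps, I: Compactness and bijectivity}, Adv. Math. 231 (2012), 2666--2733; arXiv:0809.1262.

\bibitem[Le87]{Le} O.~Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.

\bibitem[MS98]{MS} C.~T. McMullen and D.~P. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III: The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. 135 (1998), 351--395.

\bibitem[YCZ26]{YCZ} Z.~Ye, Z.~Chen and X.~Zhao, \emph{No Invariant Line Fields. Part II. Rational Maps}, Hexagon preprint 2612.05773v2 (2026), as cited in \cite{GP}.

\end{thebibliography}

\end{document}
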